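\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\card}[1]{\left| #1 \right|}

\title{Comparable pairs in families of sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cA$ and $\cB$ be families of subsets of $[n]$ with $\card{\cA}\card{\cB} = n^d 2^n$. Alon, Das, Glebov and Sudakov proved that at most a $2^{-d/300}$-proportion of the pairs $(A,B) \in \cA \times \cB$ satisfy $A \subseteq B$, which settled a conjecture of Alon and Frankl.

We give a short, self-contained proof of this theorem for all $n \ge 2$ and all $d$, with $30$ in place of $300$. It consists of one density increment and the subadditivity of entropy. One further paragraph lowers the constant to the optimal $1+o(1)$, uniformly in $d$, and so also recovers a theorem of Hunter, Milojevi\'c, Sudakov and Tomon.
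\end{abstract}

\section{Introduction} \label{sec:intro}

Two sets are \emph{comparable} if one contains the other. The study of this relation is as old as extremal set theory: Sperner~\cite{spe28} showed in 1928 that among any $\binom{n}{\lfloor n/2 \rfloor} + 1$ subsets of $[n]$, some two are comparable. This note concerns the opposite phenomenon, that in a very large family most pairs are not.

\subsection{Comparable pairs}

Let $c(n,m)$ be the largest number of comparable pairs among $m$ subsets of $[n]$. The subsets and supersets of a fixed set of size $n/2$ show that $c(n,m)$ can be of order $m^2$ when $m$ is of order $2^{n/2}$. Alon and Frankl~\cite{af85} proved that $c(n,m) = o(m^2)$ once $m \ge 2^{(1/2+\gamma)n}$ for a fixed $\gamma > 0$, as Daykin and Erd\H{o}s had predicted. They also showed that a polynomial factor above $2^{n/2}$ is not enough for this conclusion, and conjectured that every superpolynomial factor is.

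Alon, Das, Glebov and Sudakov~\cite{adgs15} proved the conjecture in a two-family form. Let $c(\cA,\cB)$ count the pairs $(A,B) \in \cA \times \cB$ with $A \subseteq B$.

\begin{theorem}[\cite{adgs15}] \label{thm:adgs}
Let $n \ge 2$, and let $\cA, \cB \subseteq 2^{[n]}$ satisfy $\card{\cA}\card{\cB} = n^d 2^n$. Then $c(\cA,\cB) \le 2^{-d/300} \card{\cA}\card{\cB}$.
\end{theorem}

The conjecture follows on taking $\cA = \cB$. The proof in~\cite{adgs15} is an induction on $n$. For $d \ge 1$ the induction step rests on a delicate two-variable inequality, established through an analysis of its critical points. The range $0 < d \le 1$ needs a separate argument, in which the families are cleaned and their entropies estimated.

Hunter, Milojevi\'c, Sudakov and Tomon~\cite{hmst24} later found the correct constant for fixed $d$. Working with the equivalent problem for disjoint pairs, they showed that $\card{\cA}\card{\cB} = \Omega(n^d 2^n)$ implies $c(\cA,\cB) \le (1+o(1)) 2^{-d} \card{\cA}\card{\cB}$ as $n \to \infty$. Their proof samples several sets from one family, uses an entropy inequality to show that the union of the sample is large, and compares this with the size of its common neighbourhood. They also gave two proofs of an essentially optimal bound for families of size $2^{(1/2+\gamma)n}$.

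\subsection{Our results}

For non-empty families, let $\delta(\cA,\cB) = c(\cA,\cB)/(\card{\cA}\card{\cB})$ be the density of comparable pairs, and for a real number $k > 0$ define
\[ \Phi_k(\cA,\cB) = \delta(\cA,\cB)^k \card{\cA}\card{\cB} = \frac{c(\cA,\cB)^k}{(\card{\cA}\card{\cB})^{k-1}}. \]
Our main purpose is to give a simple proof of the following bound.

\begin{theorem} \label{thm:main}
If $n \ge 2$ and $k = 30 \log n$, then $\Phi_k(\cA,\cB) \le 2^n$ for all non-empty $\cA, \cB \subseteq 2^{[n]}$.
\end{theorem}

When $\card{\cA}\card{\cB} = n^d 2^n$, this says that $\delta(\cA,\cB) \le n^{-d/k} = 2^{-d/30}$. Theorem~\ref{thm:adgs} follows for $d \ge 0$, and it is trivial for $d < 0$.

The proof takes a pair maximising $\Phi_k$ and compares it with two pairs of subfamilies. There is no induction, sampling or cleaning, no function has to be optimised by calculus, and small $d$ needs no separate treatment. The same comparison gives the best exponent up to an additive constant.

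\begin{theorem} \label{thm:sharp}
For sufficiently large $n$, the conclusion of Theorem~\ref{thm:main} holds with $k = \log n + 5$. It fails with $k = \log n$.
\end{theorem}

Thus for large $n$ we have $\delta(\cA,\cB) \le 2^{-(1 - 5/\log n)d}$ simultaneously for all $d \ge 0$. In particular, this contains the bound of~\cite{hmst24} for fixed $d$.

Several ingredients are borrowed. Bounding the entropies of the two families element by element, with a threshold at $1/10$, comes from the treatment of $d \le 1$ in~\cite{adgs15}, and an exponent $1 - 1/k$ with $k$ of order $\log n$ appears in the induction there. Passing to a pair with the best trade-off between size and density is a standard device, used for instance for the spread matrices of Kelley, Lovett and Meka~\cite{klm23}. Density increments obtained by splitting two families on one element go back at least to Frankl and R\"odl~\cite{fr87}. Our contribution is Lemma~\ref{lem:increment}, thanks to which the plain entropy bound, applied to a maximising pair, proves the whole theorem.

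\subsection{Notation and organisation}

Logarithms are to base $2$ unless written as $\ln$. The binary entropy $H(x) = -x \log x - (1-x)\log(1-x)$ is symmetric about $1/2$ and increases from $H(0) = 0$ to $H(1/2) = 1$. Since $(1-x) \ln \frac{1}{1-x} \le x$, we have $H(x) \le x \log(e/x)$, and in particular $H(1/10) < 1/2$.

Given a pair $(\cA,\cB)$ and $i \in [n]$, we write $p_i$ for the proportion of sets in $\cA$ that \emph{contain} $i$, and $q_i$ for the proportion of sets in $\cB$ that \emph{miss} $i$. Complementing every set and exchanging the two families preserves $\delta$ and $\Phi_k$ while exchanging $p_i$ with $q_i$, so these parameters play symmetric roles.

Section~\ref{sec:afconj} contains the whole proof of Theorem~\ref{thm:main}. We prove Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}, and close with some remarks in Section~\ref{sec:conc}.

\section{The Alon--Frankl Conjecture} \label{sec:afconj}

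The construction of Alon and Frankl indicates what to look for. Fix an integer $s \ge 1$ and a set $X$ of size $n/2$, and take $\cA = \{A : \card{A \setminus X} \le s\}$ and $\cB = \{B : \card{X \setminus B} \le s\}$. For each $i$, one of $p_i$ and $q_i$ equals $1/2$ and the other has order $1/n$. Each element therefore carries slightly more than one bit of entropy, and the price of this excess is that the density falls to about $2^{-2s}$. We show that in a pair maximising $\Phi_k$, any excess is small and is paid for in the same way.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $(\cA,\cB)$ maximises $\Phi_k$ among all pairs of non-empty families over $[n]$. Then $\delta = \delta(\cA,\cB)$ is positive. We bound the sizes of the families by the subadditivity of entropy, in the following textbook form (see~\cite[Corollary 15.7.3]{as}).

\begin{lemma} \label{lem:entropy}
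If each $i \in [n]$ lies in an $x_i$-proportion of the members of a non-empty family $\cF \subseteq 2^{[n]}$, then $\log \card{\cF} \le \sum_i H(x_i)$.
\end{lemma}

This gives $\log (\card{\cA}\card{\cB}) \le \sum_i (H(p_i) + H(q_i))$, so it suffices to show that every $i \in [n]$ satisfies
\begin{equation} \label{eqn:goal}
H(p_i) + H(q_i) \le 1 + \frac1n \log \frac{1}{\delta^k}.
\end{equation}
Fix $i$, and assume by symmetry that $p_i \le q_i$. If $p_i = 0$ or $q_i \le 1/10$, then the left-hand side is at most $1$ and we are done. Otherwise we use the next lemma, proved below.

\begin{lemma} \label{lem:increment}
Let $k \ge 2$, and let $(\cA,\cB)$ be a pair of density $\delta$ that maximises $\Phi_k$. If $p_i > 0$, then both $p_i$ and $\delta^k$ are at most $4(1-q_i)^{k-1}$.
\end{lemma}

As $q_i > 1/10$, $0.9^7 < 1/2$ and $k - 1 \ge 28 \log n$, we have $4(1-q_i)^{k-1} \le 4n^{-4} \le 1/(2n)$. Hence both $p_i$ and $\delta^k$ are at most $1/(2n)$, and so
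\begin{equation} \label{eqn:excess}
H(p_i) \le H\left(\frac{1}{2n}\right) \le \frac{\log(2en)}{2n} \le \frac{\log (2n)}{n} \le \frac1n \log \frac{1}{\delta^k}.
\end{equation}
Together with $H(q_i) \le 1$, this proves~\eqref{eqn:goal}.
\end{proof}

It remains to prove the lemmas, starting with the density increment.

\begin{proof}[Proof of Lemma~\ref{lem:increment}]
Write $p = p_i$, $q = q_i$ and $c = c(\cA,\cB) > 0$. Let $\cA_1$ and $\cB_1$ consist of the members of $\cA$ and $\cB$ that contain $i$, and let $\cA_0 = \cA \setminus \cA_1$. Maximality and Bernoulli's inequality give
\[ c(\cA_0,\cB) \le (1-p)^{1-1/k} c \le c - (1 - 1/k)pc, \]
the first inequality being trivial if $\cA_0$ is empty. A superset of a set containing $i$ also contains $i$, so all the remaining comparable pairs lie in $\cA_1 \times \cB_1$. Thus $c(\cA_1,\cB_1) \ge (1-1/k)pc > 0$. As $\card{\cA_1}\card{\cB_1} = p(1-q)\card{\cA}\card{\cB}$, it follows that $q < 1$ and
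\[ \delta_1 := \delta(\cA_1,\cB_1) \ge \frac{1-1/k}{1-q}\, \delta. \]
We conclude that
\[ p(1-q)\, \delta_1^k \le \delta^k \le 4(1-q)^k \delta_1^k, \]
where the first inequality is $\Phi_k(\cA_1,\cB_1) \le \Phi_k(\cA,\cB)$ and the second uses $(1-1/k)^k \ge 1/4$. Comparing the outer terms gives the bound on $p$. Since $\delta_1 \le 1$, the second inequality gives the bound on $\delta^k$.
\end{proof}

We include the standard proof of the entropy bound to keep the argument self-contained.

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
The weights $w(F) = \prod_{i \in F} x_i \prod_{i \notin F} (1-x_i)$ sum to $1$ over all $F \subseteq [n]$, so their arithmetic mean over $\cF$ is at most $1/\card{\cF}$. Their geometric mean over $\cF$ is $2^{-\sum_i H(x_i)}$. The lemma follows from the AM--GM inequality.
\end{proof}

\section{The optimal exponent} \label{sec:sharp}

The constant $30$ arose because we used $H(q_i) \le 1$ even for $q_i$ close to $1/10$. To remove it, we need only note that $H(q_i)$ is noticeably below $1$ unless $q_i$ is close to $1/2$.

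\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $k = \log n + 5$. As before, it suffices to prove~\eqref{eqn:goal} for a maximising pair and an element $i$ with $p_i > 0$ and $q_i > 1/10$. If $4(1-q_i)^{k-1} \le 1/(2n)$, then Lemma~\ref{lem:increment} again gives~\eqref{eqn:excess}, and hence~\eqref{eqn:goal}. Otherwise, since $1/(2n) = 2^{4-k}$, we have $(2-2q_i)^{k-1} > 2$, and so $1 - 2q_i > 2^{1/k} - 1 > 1/(2k)$. As $H'(1/2) = 0$ and $H'' \le -4$, it follows that
\[ H(q_i) \le 1 - \frac{(1-2q_i)^2}{2} \le 1 - \frac{1}{8k^2}. \]
Meanwhile Lemma~\ref{lem:increment} gives $p_i \le 4 \cdot 0.9^{k-1}$, so $H(p_i) = O(k \cdot 0.9^k)$. For large $n$ we therefore have $H(p_i) + H(q_i) \le 1$, and~\eqref{eqn:goal} holds.

For the second statement, take $\cA = \{A \subseteq [n] : \card{A} \le 1\}$ and $\cB = 2^{[n]}$. Then $\delta(\cA,\cB) > 1/2$, so for $k = \log n$ we have $\Phi_k(\cA,\cB) > \frac{n+1}{n} \cdot 2^n$.
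\end{proof}

\section{Concluding remarks} \label{sec:conc}

Lemma~\ref{lem:increment} holds for every $k \ge 2$ and does not involve $n$. We finish with two comments on the choice of $k$.

\subsection*{Larger families}

Let $0 < \gamma \le 1/2$ and $k = C \log(1/\gamma)$, where $C$ is a large absolute constant. Then $t = 4 \cdot 0.9^{k-1}$ satisfies $t \le 1/2$ and $H(t) \le \gamma$. In a pair maximising $\Phi_k$, the case distinction of Section~\ref{sec:afconj} gives $H(p_i) + H(q_i) \le 1 + \gamma$ for every $i$, and so $\Phi_k \le 2^{(1+\gamma)n}$ for all pairs. Two families of size at least $2^{(1/2+\gamma)n}$ thus have density at most
\[ 2^{-\gamma n/k} = 2^{-\gamma n/(C \log (1/\gamma))}. \]
Up to the value of $C$, this is the bound for the Daykin--Erd\H{o}s problem obtained in~\cite{hmst24}.

\subsection*{The additive constant}

Let $k(n)$ be the least $k$ for which $\Phi_k(\cA,\cB) \le 2^n$ for all non-empty $\cA, \cB \subseteq 2^{[n]}$. Theorem~\ref{thm:sharp} places $k(n) - \log n$ between $0$ and $5$ for large $n$. We have not tried to optimise the upper bound, and leave the following question open.

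\begin{question}
Is $k(n) = \log n + o(1)$?
\end{question}

\end{document}
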